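\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cz}{\mathcal{C}^{\zeta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}_{\zeta}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Zesting, crossing changes, and the complexity of link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delaney and McPhail-Snyder that
zesting a ribbon fusion category does not change the computational complexity
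of its Reshetikhin-Turaev invariants of links colored by simple objects.
The invariants before and after zesting differ by a factor \(\J(L)\).
A crossing change multiplies this factor by a constant, so it can be
evaluated by unlinking \(L\). The result is a closed formula: \(\J(L)\) is a
root of unity determined by the linking matrix and the degrees of the colors.
The same argument applies to non-universal gradings and to \(3\)-manifolds
with \(A\)-structure.
\end{abstract}

\maketitle

\section{Introduction}

Every ribbon fusion category \(\C\) gives an invariant \(\F_{\C}\) of framed
links colored by its simple objects \cite{RT,Turaev}. These invariants can be
very hard to evaluate, as was first understood for the Jones polynomial
\cite{JVW}. For closed \(3\)-manifolds there is now a dichotomy between the
easy and hard categories \cite{Galindo}. For links a useful first step is to
find operations on categories that leave the difficulty unchanged.

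One such operation is zesting \cite{DGPRZ}, which uses data \(\zeta\) to turn
an \(A\)-graded category \(\C\) into a new category \(\Cz\) with the same
simple objects. Delaney, Kim, and Plavnik \cite[Theorem 2]{DKP} showed that
\(\F_{\Cz}(L)=\J(L)\F_{\C}(L)\) for a scalar \(\J(L)\), the \emph{zest
invariant}. Delaney and McPhail-Snyder \cite{DM} proved that \(\J(L)\) is
computable in polynomial time, and hence that \(\F_{\C}\) and \(\F_{\Cz}\) are
polynomial-time Turing equivalent. They extend \(\J\) to a \(2\)-functor on
shadow-colored tangles, prove its isotopy invariance, convert the input to a
braid closure by Vogel's algorithm \cite{Vogel}, and multiply local weights in
a number field.

Here we prove both statements without any of these steps, by evaluating
\(\J(L)\) in closed form. If the components of \(L\) have degrees \(a_i\),
framings \(w_i\), and linking numbers \(\ell_{ij}\), then
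\[
  \J(L)=\prod_i \epsilon(a_i)f(a_i)^{w_i}\prod_{i<j}\mu(a_i,a_j)^{\ell_{ij}}
\]
for roots of unity \(\epsilon(a),f(a),\mu(a,b)\) read off from \(\zeta\).
The reason is that the zesting data inserted at a positive crossing and at a
negative crossing differ only by the scalar \(\mu(a,b)\). Crossing changes
therefore reduce the formula to the case of an unlink, where it compares
dimensions and twists. The associators are never computed.

The factorization we start from is due to \cite{DKP}, and its layer-by-layer
form to \cite{DM}; we include a proof. Evaluating an invariant by passing to a
descending diagram is a classical device of skein theory \cite{LM}. Webster
\cite[Proposition 8.8]{Webster} uses crossing changes in a similar way to
compare two ribbon structures on a quantum group. We are not aware of an
earlier statement of the general formula, but it has clear precedents. The
effect of zesting on modular data is computed in \cite{DGPRZ}. Cocycle
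invariants of trivial quandles depend only on linking numbers
\cite[Theorem 8.1]{CJKLS}. Finally, many zestings arise by stacking with a
pointed category and condensing \cite{CFP}, which suggests an answer of this
shape.

\subsection*{Layout of the paper}
Section~\ref{sec:background} contains definitions and standard facts.
Section~\ref{sec:zest} proves the closed formula, and
Section~\ref{sec:complexity} deduces the complexity theorem.
Section~\ref{sec:extensions}, which is not needed for the main result, treats
other gradings and \(A\)-manifolds. No result of \cite{DKP} or \cite{DM} is
used in the proofs.

\section{Background on link invariants and zesting}
\label{sec:background}

We first fix conventions for diagrams and then describe the category \(\Cz\).

\subsection{Preliminaries}
Let \(\C\) be a ribbon fusion category over an algebraically closed field of
characteristic \(0\), with unit \(\one\), braiding \(\beta\), and twist
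\(\theta\). As usual we take \(\C\) to be strict. An endomorphism \(g\) of a
simple object is a scalar \(\langle g\rangle\) times the identity, and we
write \(\theta_X\) for \(\langle\theta_X\rangle\) when \(X\) is simple. We use
three standard facts, valid in any ribbon fusion category.
\begin{enumerate}
\item The evaluation \(\F_{\C}\) of colored ribbon graphs (framed tangles with
  coupons) is an isotopy invariant. It is linear in each coupon and
  multiplicative under split union \cite[Theorem I.2.5]{Turaev}.
\item Simple objects have nonzero dimension \cite[Proposition 4.8.4]{EGNO}.
\item The twist has finite order, by the Anderson-Moore-Vafa theorem
  \cite[Section 8.18]{EGNO}.
\end{enumerate}

Diagrams are oriented, blackboard framed, and read from top to bottom. A
crossing is \emph{positive} if it evaluates to \(\beta\) when both strands
point down, so a positive curl evaluates to \(\theta\). For a link with
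components \(K_1,\dots,K_n\), the framing \(w_i\) is the signed number of
self-crossings of \(K_i\). The linking number \(\ell_{ij}=\ell_{ji}\) is the
signed number of crossings of \(K_i\) over \(K_j\). By (1) and (2), a framed
unlink \(U\) colored by simple objects \(X_i\) has
\begin{equation}\label{eq:unlink}
  \F_{\C}(U)=\prod_i\dim(X_i)\,\theta_{X_i}^{w_i}\neq0 .
\end{equation}

A \emph{Morse diagram} is a stack of horizontal layers, each containing one
cup, cap, or crossing, in which both strands point down at every crossing.
Any diagram can be put in this form by a planar isotopy.

\subsection{The zested category}
Let \(\C=\bigoplus_{a\in A}\C_a\) be the universal grading. The group \(A\) is
finite and abelian, with identity \(e\). A \emph{ribbon zesting}
\(\zeta=(\lambda,\nu,t,\epsilon)\) consists of invertible objects
\(\lambda(a,b)\in\C_e\), isomorphisms
\[
  \nu(a,b,c)\colon\lambda(a,b)\otimes\lambda(ab,c)\to
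    \lambda(b,c)\otimes\lambda(a,bc),
  \qquad
  t(a,b)\colon\lambda(a,b)\to\lambda(b,a),
\]
and signs \(\epsilon(a)\in\{\pm1\}\), all trivial when an argument is \(e\).
Define scalars
\[
  \tau(a)=\langle t(a,a)\rangle,\qquad
  f(a)=\epsilon(a)\tau(a),\qquad
  \mu(a,b)=\langle t(b,a)\circ t(a,b)\rangle .
\]
(In \cite{DM}, \(\tau\) and \(\mu\) are written \(t\) and \(t^{(2)}\).)
These definitions give
\begin{equation}\label{eq:mu}
  t(a,b)=\mu(a,b)\,t(b,a)^{-1},\qquad \mu(a,b)=\mu(b,a),\qquad
  \mu(a,a)=f(a)^2 .
\end{equation}

The category \(\Cz\) has the objects, morphisms, and unit of \(\C\). For
\(X,Y,Z\) of degrees \(a,b,c\), its tensor product, associator, braiding,
twist, and duals are
\begin{align}
  X\odot Y&=X\otimes Y\otimes\lambda(a,b),\label{eq:tensor}\\
  \alpha^{\zeta}_{X,Y,Z}&=
    \bigl(\id_{X\otimes Y\otimes Z}\otimes\nu(a,b,c)\bigr)\circ
    \bigl(\id_{X\otimes Y}\otimes\beta_{Z,\lambda(a,b)}^{-1}
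      \otimes\id_{\lambda(ab,c)}\bigr),\label{eq:assoc}\\
  \beta^{\zeta}_{X,Y}&=\beta_{X,Y}\otimes t(a,b),\label{eq:braid}\\
  \theta^{\zeta}_X&=f(a)\,\theta_X,\label{eq:twist}\\
  \overline X&=X^*\otimes\lambda(a,a^{-1})^*.\label{eq:dual}
\end{align}
On morphisms \(g\odot h=g\otimes h\otimes\id\), and the unit constraints are
identities. The data \(\zeta\) must satisfy coherence equations, which make
\(\Cz\) a ribbon fusion category \cite{DGPRZ}. We need only this conclusion,
so we do not list them.

\section{The zest invariant of a link}
\label{sec:zest}

In this section \(D\) is a Morse diagram of a link whose components are
colored by simple objects \(X_1,\dots,X_n\) of degrees \(a_1,\dots,a_n\).

\subsection{Definition of the zest invariant}
To evaluate \(D\) in \(\Cz\), assign to each horizontal level the
left-parenthesized \(\odot\)-product of the objects \(X_i\) and
\(\overline X_i\) that meet it. A crossing
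\(g\colon U\odot V\to V\odot U\) contributes
\begin{equation}\label{eq:layer}
  (\alpha^{\zeta}_{P,V,U})^{-1}\circ(\id_P\odot g)\circ\alpha^{\zeta}_{P,U,V},
\end{equation}
tensored on the right with identities, where \(P\) is the product of the
strands to its left. A cup or cap contributes the same expression with one
associator omitted.

Expanding these morphisms in \(\C\) gives a ribbon graph. Call the strands
labeled by the colors \(X_i\) or their duals \(X_i^*\) \emph{black}. Call the
strands introduced by \(\lambda\), and any coupons on them, \emph{blue}.

\begin{lemma}\label{lem:split}
The expansion can be drawn as a black copy of \(D\) lying entirely over a blue
ribbon graph \(B(D)\). Consequently
\(\F_{\Cz}(D)=\F_{\C}(B(D))\,\F_{\C}(D)\).
\end{lemma}

\begin{proof}
We check each kind of morphism in \eqref{eq:layer}. Tensoring with an identity
only adds vertical strands. By \eqref{eq:assoc}, an associator or its inverse
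passes one blue strand under some other strands and adds a blue coupon. By
\eqref{eq:braid}, a crossing is the same black crossing beside a blue coupon.

Now let \(g\colon\overline X\odot X\to\one\) be a cup, with \(X\) simple of
degree \(a\). Passing the blue strand of \(\overline X\) under \(X\)
identifies the source of \(g\) with \(X^*\otimes X\otimes\Lambda\), where
\(\Lambda=\lambda(a,a^{-1})^*\otimes\lambda(a^{-1},a)\cong\one\). By Schur's
lemma \(\Hom(X^*\otimes X\otimes\Lambda,\one)\) is one-dimensional. So \(g\)
becomes the black cup beside a uniquely determined blue coupon
\(\Lambda\to\one\). The same argument applies to the other cup and the two
caps; for \(X\odot\overline X\) no strand needs to be moved.

Thus the black part is \(D\), and black passes over blue wherever they cross.
The two parts slide apart, and fact (1) gives the product formula.
\end{proof}

\begin{definition}
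The \emph{zest invariant} of \(D\) is \(\J(D)=\F_{\C}(B(D))\).
\end{definition}

This is the number considered in \cite[Section 3.2]{DM}, which is likewise
obtained by removing the black factor from each layer and composing the blue
morphisms that remain. It is defined even when \(\F_{\C}(D)=0\). We do not
assume that it is a link invariant.

\subsection{A closed formula}

\begin{theorem}\label{thm:formula}
For every colored Morse diagram \(D\),
\begin{equation}\label{eq:formula}
  \J(D)=\prod_{i}\epsilon(a_i)f(a_i)^{w_i}
        \prod_{i<j}\mu(a_i,a_j)^{\ell_{ij}} .
\end{equation}
In particular \(\J(D)\) is an invariant \(\J(L)\) of the underlying
\(A\)-colored framed link, and \(\F_{\Cz}(L)=\J(L)\F_{\C}(L)\).
\end{theorem}

The proof rests on two lemmas, one for crossing changes and one for unlinks.

\begin{lemma}\label{lem:crossing}
Suppose \(D_+\) and \(D_-\) differ only at one crossing, which is positive in
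\(D_+\) and negative in \(D_-\) and whose strands have degrees \(a\) and
\(b\). Then \(\J(D_+)=\mu(a,b)\,\J(D_-)\).
\end{lemma}

\begin{proof}
The two crossings evaluate to
\[
  \beta^{\zeta}_{X,Y}=\beta_{X,Y}\otimes t(a,b)
  \qquad\text{and}\qquad
  (\beta^{\zeta}_{Y,X})^{-1}=\beta_{Y,X}^{-1}\otimes t(b,a)^{-1}.
\]
Both are maps \(X\odot Y\to Y\odot X\), so the associators surrounding them in
\eqref{eq:layer} are the same. Hence \(B(D_+)\) and \(B(D_-)\) differ in a
single coupon, labeled \(t(a,b)\) in the first and \(t(b,a)^{-1}\) in the
second. Apply \eqref{eq:mu}.
\end{proof}

\begin{lemma}\label{lem:unlink}
A simple object \(X\) of degree \(a\) has
\(\dim_{\Cz}(X)=\epsilon(a)\dim_{\C}(X)\), and \eqref{eq:formula} holds for
every Morse diagram of a framed unlink.
\end{lemma}

\begin{proof}
Put \(d(X)=\dim_{\Cz}(X)/\dim_{\C}(X)\neq0\). If \(D\) represents an unlink
then \(\F_{\C}(D)\neq0\), so Lemma~\ref{lem:split}, \eqref{eq:unlink}, and
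\eqref{eq:twist} give
\begin{equation}\label{eq:ratio}
  \J(D)=\frac{\F_{\Cz}(D)}{\F_{\C}(D)}=\prod_i d(X_i)f(a_i)^{w_i}.
\end{equation}
To find \(d(X)\), let \(U_k\) be the two-strand braid \(\sigma^k\), colored by
\(X\) and closed on the right. Then \(U_1\) is an unknot with framing \(1\),
and \(U_0\) is a two-component unlink with framings \(0\). Their blue graphs
differ only by the coupon \(t(a,a)=\tau(a)\id\), so
\(\J(U_1)=\tau(a)\J(U_0)\). By \eqref{eq:ratio} this reads
\(d(X)f(a)=\tau(a)d(X)^2\), whence \(d(X)=\epsilon(a)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let \(Q(D)\) be the right side of \eqref{eq:formula}, and change a negative
crossing between \(K_i\) and \(K_j\) to a positive one. If \(i\neq j\) this
raises \(\ell_{ij}\) by \(1\). If \(i=j\) it raises \(w_i\) by \(2\), and
\(f(a_i)^2=\mu(a_i,a_i)\). In either case \(Q\) is multiplied by
\(\mu(a_i,a_j)\). By Lemma~\ref{lem:crossing} so is \(\J\), and therefore
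\(\J/Q\) is unaffected by crossing changes.

Traverse the components in order, each from a base point, and change crossings
so that each is first met along its overpass. The resulting descending diagram
is a Morse diagram of a framed unlink. There \(\J/Q=1\) by
Lemma~\ref{lem:unlink}.
\end{proof}

\section{Computing the zest invariant}
\label{sec:complexity}

\subsection{An example}

\begin{example}
The Whitehead link is the closure of
\(\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_2\sigma_1^{-1}\). Give the three
strands degrees \(a,b,b\). The linking number is \(0\) and the framings are
\(0\) and \(-1\), so
\[
  \J(L)=\epsilon(a)\epsilon(b)f(b)^{-1}=\epsilon(a)\tau(b)^{-1}.
\]
This agrees with the value found from shadow colorings in
\cite[Section 4.2]{DM}.
\end{example}

\subsection{Zesting preserves complexity}
As in \cite{DM}, the category \(\C\) and the data \(\zeta\) are fixed. The
input is an arbitrary colored diagram, not necessarily in Morse form, with
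\(n\) components and \(c\) crossings. Exact values of \(\F_{\C}\) and
\(\F_{\Cz}\) are written in a \(\mathbb Q\)-basis of a fixed number field.

By fact (3) there is an even integer \(N\) such that \(\theta^N=\id\) and
\((\theta^{\zeta})^N=\id\). Fix a primitive \(N\)th root of unity \(\xi\), and
enlarge the number field to contain it.

\begin{theorem}\label{thm:algorithm}
The zest invariant \(\J(L)\) is a power of \(\xi\), and its exponent can be
found from any diagram of \(L\) with at most \(n+c\) additions in
\(\mathbb Z/N\). In particular \(\J(L)\) is computable in polynomial time.
\end{theorem}

\begin{proof}
Clearly \(\epsilon(a)^N=1\), and \(f(a)^N=1\) by \eqref{eq:twist}. For simple
\(X\) and \(Y\) the double braiding is
\(\theta_{X\otimes Y}/(\theta_X\theta_Y)\), so its order divides \(N\). The
same holds in \(\Cz\). Since
\[
  \beta^{\zeta}_{Y,X}\circ\beta^{\zeta}_{X,Y}
  =\mu(a,b)\,(\beta_{Y,X}\circ\beta_{X,Y})\otimes\id ,
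\]
we get \(\mu(a,b)^N=1\). Store the exponents of \(\epsilon\), \(f\), and
\(\mu\) to the base \(\xi\) in a finite table.

Now add the exponent of \(\epsilon(a_i)\) for each component \(K_i\). At each
crossing of sign \(s\) where \(K_i\) passes over \(K_j\), add \(s\) times the
exponent of \(f(a_i)\) if \(i=j\), or \(s\) times that of \(\mu(a_i,a_j)\) if
\(i<j\). By Theorem~\ref{thm:formula} the total is the exponent of \(\J(L)\).
\end{proof}

\begin{corollary}[Delaney and McPhail-Snyder]\label{cor:main}
On framed oriented links colored by simple objects, the problems of computing
\(\F_{\C}\) and \(\F_{\Cz}\) are polynomial-time Turing equivalent. Each
reduction makes one oracle call, on the input diagram itself.
\end{corollary}

\begin{proof}
Find \(k\) with \(\J(L)=\xi^k\), query one invariant, and multiply the answer
by \(\xi^{\pm k}\) to get the other. This last step applies one of \(N\) fixed
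rational matrices to the coordinates of the answer.
\end{proof}

Over \(\mathbb C\) the two invariants have the same absolute value, and
multiplication by \(\xi^{\pm k}\) carries an approximation of one to an
equally good approximation of the other.

\section{Other gradings and \(A\)-manifolds}
\label{sec:extensions}

\subsection{Non-universal gradings}
Zesting is defined in \cite{DGPRZ} for any faithful grading, a case left open
in \cite{DM}. The braiding then involves additional natural automorphisms of
the identity functor. These act on simple objects by scalars, so the following
statement applies.

\begin{proposition}
Let \(\Cz\) be a ribbon fusion category whose monoidal structure is given by
\eqref{eq:tensor} and \eqref{eq:assoc} for some faithful grading of \(\C\).
Suppose its braiding on simple objects is
\(s(X,Y)\,\beta_{X,Y}\otimes t(a,b)\) for nonzero scalars \(s(X,Y)\). Then
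\eqref{eq:formula} holds with \(\epsilon\), \(f\), and \(\mu\) replaced by
\[
  d(X)=\frac{\dim_{\Cz}(X)}{\dim_{\C}(X)},\qquad
  f(X)=\frac{\theta^{\zeta}_X}{\theta_X},\qquad
  \mu(X,Y)=s(X,Y)s(Y,X)\mu(a,b),
\]
and Theorem~\ref{thm:algorithm} and Corollary~\ref{cor:main} remain true.
\end{proposition}

\begin{proof}
Absorb \(s(X,Y)\) into the blue coupon at each crossing.
Lemmas~\ref{lem:split} and~\ref{lem:crossing} and equation \eqref{eq:ratio}
then hold as before. Applying them to \(U_1\) and \(U_{-1}\) gives
\(f(X)^2=\mu(X,X)\), which is the only further identity used to prove
Theorem~\ref{thm:formula}. Comparing \(U_1\) with \(U_0\) gives
\(f(X)=s(X,X)\tau(a)d(X)\), and squaring shows \(d(X)=\pm1\). The arguments of
Section~\ref{sec:complexity} now apply with tables indexed by simple objects.
\end{proof}

\subsection{\(A\)-manifold invariants}
Return to the universal grading and suppose that \(\C_e\) is modular. A closed
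oriented \(3\)-manifold \(M\) with a class \(\omega\in H^1(M;A)\) can be
presented by surgery on an \(A\)-colored framed link \(L\). Its invariant
\(\mathcal Z_{\C}(M,\omega)\) is obtained by coloring \(K_i\) with
\(\sum_{|X|=a_i}\dim(X)X\), summed over the simple objects of degree \(a_i\),
and applying \(\F_{\C}\). The result is then normalized by a factor depending
only on \(\C_e\) and the linking matrix \cite[Chapter VII]{HQFT}.

\begin{corollary}
With the same normalization for \(\C\) and \(\Cz\),
\[
  \mathcal Z_{\Cz}(M,\omega)=\mathcal Z_{\C}(M,\omega)
  \prod_i f(a_i)^{w_i}\prod_{i<j}\mu(a_i,a_j)^{\ell_{ij}} .
\]
Hence the two invariants, computed from surgery diagrams, are polynomial-time
Turing equivalent.
\end{corollary}

\begin{proof}
Zesting does not alter the ribbon category \(\C_e\), so the normalizing
factors agree. Every term of the sum over colorings acquires the same factor
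\eqref{eq:formula}. By Lemma~\ref{lem:unlink} its coefficient acquires the
factor \(\prod_i\epsilon(a_i)\), which cancels the signs in
\eqref{eq:formula}. The remaining product is computed as in
Theorem~\ref{thm:algorithm}.
\end{proof}

This recovers the complexity result for \(A\)-manifolds in
\cite[Section 5.3]{DM}.

\begin{thebibliography}{99}

\bibitem{CJKLS}
J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford, and M. Saito,
\emph{Quandle cohomology and state-sum invariants of knotted curves and
surfaces}, Trans. Amer. Math. Soc. 355 (2003). Numbering as in
arXiv:math/9903135.

\bibitem{DGPRZ}
C. Delaney, C. Galindo, J. Plavnik, E. C. Rowell, and Q. Zhang,
\emph{Braided zesting and its applications}, Comm. Math. Phys. 386 (2021).
arXiv:2005.05544.

\bibitem{CFP}
C. Delaney, C. Galindo, J. Plavnik, E. C. Rowell, and Q. Zhang,
\emph{The condensed fiber product and zesting}, arXiv:2410.09025.

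\bibitem{DKP}
C. Delaney, S. Kim, and J. Plavnik,
\emph{Zesting produces modular isotopes and explains their topological
invariants}, arXiv:2107.11374.

\bibitem{DM}
C. Delaney and C. McPhail-Snyder,
\emph{Zesting and the relative complexity of Reshetikhin-Turaev invariants},
arXiv:2608.02795.

\bibitem{EGNO}
P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik,
\emph{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{Galindo}
C. Galindo,
\emph{A complexity dichotomy for quantum invariants of 3-manifolds},
arXiv:2605.06984.

\bibitem{JVW}
F. Jaeger, D. L. Vertigan, and D. J. A. Welsh,
\emph{On the computational complexity of the Jones and Tutte polynomials},
Math. Proc. Cambridge Philos. Soc. 108 (1990).

\bibitem{LM}
W. B. R. Lickorish and K. C. Millett,
\emph{A polynomial invariant of oriented links}, Topology 26 (1987).

\bibitem{RT}
N. Reshetikhin and V. Turaev,
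\emph{Ribbon graphs and their invariants derived from quantum groups},
Comm. Math. Phys. 127 (1990).

\bibitem{Turaev}
V. Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds},
de Gruyter, 1994.

\bibitem{HQFT}
V. Turaev, \emph{Homotopy Quantum Field Theory}, European Math. Soc., 2010.

\bibitem{Vogel}
P. Vogel, \emph{Representation of links by braids: a new algorithm},
Comment. Math. Helv. 65 (1990).

\bibitem{Webster}
B. Webster, \emph{Knot invariants and higher representation theory},
Mem. Amer. Math. Soc. 250 (2017). Numbering as in arXiv:1309.3796.

\end{thebibliography}

\end{document}
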